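# Royen's correlation inequality, term by term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Royen's strict correlation inequality for multivariate gamma distributions, over his full range of parameters. The difference of the two sides is a series with nonnegative terms, and its first term is positive by Fischer's determinant inequality. The proof uses no multivariate gamma density and differentiates no distribution function. For integer degrees of freedom, which include the Gaussian correlation inequality, we give a second proof that needs neither interpolation nor Laplace transforms.

## 1. The theorem, earlier proofs, and what is new

Inequalities, squares and absolute values of vectors are taken coordinatewise. We write $T=\operatorname{diag}(t)$ and $Z=\operatorname{diag}(z)$. For $J\subseteq[n]=\{1,\dots,n\}$, the corresponding principal submatrix of $M$ is $M_J$, with $\det M_\emptyset=1$. The gamma density of shape $a$ is $g_a(x)=x^{a-1}e^{-x}/\Gamma(a)$.

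For a positive definite $n\times n$ matrix $R$, the law $\Gamma_n(\alpha,R)$ of a random vector $X\ge0$ is defined by
$$
\mathbb E\,e^{-t\cdot X}=\det(I+RT)^{-\alpha},\qquad t\ge0 .
$$
Fix $n=n_1+n_2$ with $n_1,n_2\ge1$. For a symmetric matrix $M$ partitioned accordingly, put
$$
M(\tau)=\begin{pmatrix}M_{11}&\tau M_{12}\\ \tau M_{21}&M_{22}\end{pmatrix}.
$$
Let $F_1$ and $F_0$ be the distribution functions of $\Gamma_n(\alpha,R)$ and $\Gamma_n(\alpha,R(0))$. Thus $F_0$ is the product of the distribution functions of $\Gamma_{n_1}(\alpha,R_{11})$ and $\Gamma_{n_2}(\alpha,R_{22})$.

**Theorem 1 (Royen [1]).** *Let $R$ be positive definite with $R_{12}\ne0$, and let $2\alpha\in\{1,2,\dots\}$ or $2\alpha>n-2$. Then*
$$
F_1(x)>F_0(x)\qquad\text{for all }x\in(0,\infty)^n .
$$

The case $\alpha=\frac12$ implies the Gaussian correlation inequality for symmetric convex sets; see [4, 9].

### Earlier proofs

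Royen [1] differentiates the Laplace transform along the path $R(\tau)$ and expands the determinant in principal minors. He differentiates the minors by means of canonical correlations. He then inverts the transform for each $\tau$, obtaining a sum of mixed partial derivatives of the $\Gamma_n(\alpha+1,R(\tau))$ distribution function. Their regularity and strict positivity come from a representation of the density as a Wishart mixture of products of non-central gamma densities.

The shortest full-strength proof known to me is Royen's later version [2, §2]. It transforms the distribution function directly and relies on the same mixed derivatives. In [3] he enlarges the range of $\alpha$.

Latała and Matlak [4] give full details for the non-strict inequality with $\alpha=\frac12$. Three of their five lemmas concern densities and their derivatives. Other expositions are [5, 6].

Milman [7] gave a different proof, based on the inverse Brascamp–Lieb inequality of Nakamura and Tsuji [8]. It uses extremizers in a function space, preservation of log-concavity under convolution, and the central limit theorem. It applies only to Gaussian measures.

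### What is new

**Section 2 alone proves Theorem 1 at full strength.** It keeps Royen's algebraic idea: the path, the expansion in minors, and the passage from $\alpha$ to $\alpha+1$. The new step is to apply this idea to the coefficients of a power series, which removes the analysis.

- Only an explicit function of a determinant is differentiated. The multivariate densities, non-central gamma laws and mixed derivatives all disappear, together with the estimates that justify their use.
- The only transforms to be inverted are products of powers $(1+t_j)^{-a}$.
- Strictness is read off from the constant term. That term also gives the explicit bound (5) on the gap, which is asymptotically exact as $x\to0$.

In addition, the canonical correlations are replaced by the fact that an even concave function is non-increasing to the right of $0$.

Expansions in univariate gamma laws are a known way to represent these distributions; see [2, (1.7)–(1.8)]. To my knowledge, it has not been observed that the inequality holds term by term in such an expansion.

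**Section 3 is a separate proof for integer $2\alpha$.** It dispenses with Royen's method altogether and rests on the identity $\max(|u+v|,|u-v|)=|u|+|v|$.

### Standard facts used

We use uniqueness of Laplace transforms, strict concavity of $\log\det$ on positive definite matrices, and the expansion
$$
\det(I+MT)=\sum_{J\subseteq[n]}\det M_J\prod_{j\in J}t_j .
$$
We also use the Laplace transform of the ordinary Wishart law [11, Theorem 2.1.11 and §3.2].

**(W)** *Let $K$ be a positive definite $d\times d$ matrix, and let $2\beta\in\{1,2,\dots\}$ or $2\beta>d-1$. There is a random positive semidefinite matrix $W$ such that*
$$
\mathbb E\,e^{-\operatorname{tr}(SW)}=\det(I+KS)^{-\beta}
$$
*for all symmetric $S$ with $K^{-1}+S$ positive definite.*

In the first case, $W=\frac12\sum_{l\le 2\beta}\xi_l\xi_l^{\mathsf T}$ with independent $\xi_l\sim N(0,K)$. In the second, $W$ has density proportional to $(\det W)^{\beta-(d+1)/2}e^{-\operatorname{tr}(K^{-1}W)}$.

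## 2. Proof of Theorem 1

We start with a monotone form of Fischer's inequality.

**Lemma.** *Let $M$ be positive definite. For $\tau\in[0,1]$, the matrix $M(\tau)$ is positive definite and its principal minors are non-increasing in $\tau$. If $M_{12}\neq0$, then $\det M(\tau)$ is strictly decreasing.*

*Proof.* Conjugation by $\operatorname{diag}(I_{n_1},-I_{n_2})$ takes $M(\tau)$ to $M(-\tau)$. So $M(-1)$ is positive definite, and by convexity so is $M(\tau)$ for $|\tau|\le1$. The function $\log\det M(\tau)_J$ is even and concave on $[-1,1]$, hence non-increasing on $[0,1]$. If $J=[n]$ and $M_{12}\ne0$, it is strictly concave, hence strictly decreasing on $[0,1]$. ∎

Multiplying $R$ and $x$ by the same positive constant changes neither $F_1(x)$ nor $F_0(x)$. We may therefore assume that $K=R-I$ is positive definite. Put $m_J(\tau)=\det K(\tau)_J$. For $\tau\in[0,1]$ and $z\in[0,1)^n$, define
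$$
D_\tau(z)=\det\bigl(I+K(\tau)(I-Z)\bigr)=\sum_J m_J(\tau)\prod_{j\in J}(1-z_j),
\qquad
H_\tau(z)=\frac{D_\tau(z)^{-\alpha}}{\prod_j(1-z_j)} .
$$

**Step 1: $H_1-H_0$ has nonnegative Taylor coefficients.** By the chain rule,
$$
\partial_\tau H_\tau(z)=\alpha\,D_\tau(z)^{-\alpha-1}\sum_J\bigl(-m_J'(\tau)\bigr)\prod_{j\notin J}\frac1{1-z_j}. \tag{1}
$$
Here $-m_J'(\tau)\ge0$ by the Lemma, and $1/(1-z_j)=1+z_j+z_j^2+\cdots$. Since $2(\alpha+1)$ is an integer or exceeds $n$, (W) applies to $K(\tau)$ with $\beta=\alpha+1$. It gives
$$
D_\tau(z)^{-\alpha-1}=\mathbb E\prod_j e^{-(1-z_j)W_{jj}}
=\sum_{k\in\mathbb N_0^n}z^k\;\mathbb E\prod_j\frac{e^{-W_{jj}}W_{jj}^{k_j}}{k_j!},
$$
where $z^k=\prod_j z_j^{k_j}$.

So (1) is a convergent power series on $[0,1)^n$ with nonnegative coefficients. These are continuous in $\tau$, being Taylor coefficients of a smooth function of $(\tau,z)$. Integrating the nonnegative terms over $\tau\in[0,1]$ gives
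$$
H_1(z)-H_0(z)=\sum_k c_kz^k,\qquad c_k\ge0. \tag{2}
$$
Setting $z=0$ and applying the Lemma to $R$, we find
$$
c_0=(\det R)^{-\alpha}-(\det R(0))^{-\alpha}>0. \tag{3}
$$

**Step 2: the same coefficients expand $F_1-F_0$.** For $t\in(0,\infty)^n$, put $z_j=1/(1+t_j)$. Then $TZ=I-Z$, so
$$
(I+R(\tau)T)Z=I+K(\tau)(I-Z).
$$
Hence, for $\tau\in\{0,1\}$ and $X\sim\Gamma_n(\alpha,R(\tau))$,
$$
\int_{(0,\infty)^n}e^{-t\cdot x}F_\tau(x)\,dx
=\mathbb E\int_{x\ge X}e^{-t\cdot x}\,dx
=\frac{\det(I+R(\tau)T)^{-\alpha}}{t_1\cdots t_n}
=H_\tau(z)\prod_jz_j^{\alpha+1}.
$$
Now $z_j^a$ is the Laplace transform of $g_a$. By (2) and termwise integration of a nonnegative series, the two sides of
$$
\boxed{\,F_1(x)-F_0(x)=\sum_kc_k\prod_jg_{\alpha+1+k_j}(x_j)\,} \tag{4}
$$
have the same Laplace transform. They therefore agree almost everywhere.

The left side is continuous because the one-dimensional marginals are gamma laws, which have no atoms. On the right, (2) at $z=(\frac12,\dots,\frac12)$ gives $c_k=O(2^{k_1+\dots+k_n})$, so the denominators $\Gamma(\alpha+1+k_j)$ make the series converge locally uniformly. Thus (4) holds at every $x\in(0,\infty)^n$.

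Every term of (4) is nonnegative, and the term $k=0$ is positive by (3). This proves Theorem 1. ∎

### Remarks

**An explicit gap.** Let $\lambda$ be the least eigenvalue of the original matrix $R$. Apply (4) to $R/\lambda'$ and $x/\lambda'$ with $0<\lambda'<\lambda$, keep the term $k=0$, and let $\lambda'\uparrow\lambda$. This gives
$$
F_1(x)-F_0(x)\ \ge\ \Bigl[(\det R)^{-\alpha}-(\det R_{11}\det R_{22})^{-\alpha}\Bigr]\prod_{j=1}^n\frac{x_j^\alpha e^{-x_j/\lambda}}{\Gamma(\alpha+1)}. \tag{5}
$$
By (4), the ratio of the two sides tends to $1$ as $x\to0$.

**Existence of the laws.** The statement of Theorem 1 presupposes that $\Gamma_n(\alpha,R)$ exists. For completeness we check this by a Schur complement argument, as in [3]. Write
$$
R^{-1}=\begin{pmatrix}M&v\\ v^{\mathsf T}&a\end{pmatrix},\qquad T'=\operatorname{diag}(t_1,\dots,t_{n-1}),
$$
with $a>0$ a scalar. Then $\det(R^{-1}+T)=(a+t_n)\det(M+S)$, where $S=T'-vv^{\mathsf T}/(a+t_n)$ and $M+S$ is positive definite. By (W) with $d=n-1$, $\beta=\alpha$ and $K=M^{-1}$,
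$$
\det(I+RT)^{-\alpha}=(\det R\det M)^{-\alpha}\sum_{l\ge0}\mathbb E\Bigl[e^{-\operatorname{tr}(T'W)}\frac{(v^{\mathsf T}Wv)^l}{l!}\Bigr](a+t_n)^{-\alpha-l}.
$$
Each term is the Laplace transform of a positive measure on $[0,\infty)^n$. Setting $t=0$ shows that the total mass is $1$.

## 3. Integer degrees of freedom: a proof without interpolation

For positive definite $A$, let $\varphi_A$ be the density of $X\sim N(0,A)$, and put $\Phi_A(b)=\mathbb P(|X|\le b)$.

**Theorem 2.** *For positive definite $n\times n$ matrices $A,B$ and all $b\in(0,\infty)^n$,*
$$
\frac{\Phi_A(b)}{\Phi_B(b)}\ \ge\ m:=\min_{J\subseteq[n]}\Bigl(\frac{\det B_J}{\det A_J}\Bigr)^{1/2}.
$$
*The inequality is strict if $(\det B/\det A)^{1/2}>m$.*

The proof rotates two independent copies by $45^\circ$. This is a classical way to identify extremizers [10], and it was applied to Gaussian correlation in [7, 9]. The point here is that the argument never leaves the class of boxes, so it suffices to minimize over $n$ real parameters. I have not seen this argument elsewhere.

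*Proof.* Let $r=\Phi_A/\Phi_B$ on $(0,\infty)^n$, and let $c=\inf r$. Then $\Phi_A\ge c\,\Phi_B$ on all of $\mathbb R^n$, since both functions vanish outside the open orthant.

**Case 1: the infimum is attained at some $b\in(0,\infty)^n$.** Let $X,X'\sim N(0,A)$ and $Y,Y'\sim N(0,B)$ be independent. The vectors $(X\pm X')/\sqrt2$ are independent copies of $X$, and $\max(|u+v|,|u-v|)=|u|+|v|$. This gives the first equality below, and the last follows in the same way. Each inequality is $\Phi_A\ge c\,\Phi_B$, applied conditionally on the unchanged summand:
$$
\begin{aligned}
\Phi_A(b)^2&=\mathbb P\bigl(|X|+|X'|\le\sqrt2\,b\bigr)\\
&\ge c\;\mathbb P\bigl(|Y|+|X'|\le\sqrt2\,b\bigr)\\
&\ge c^2\,\mathbb P\bigl(|Y|+|Y'|\le\sqrt2\,b\bigr)=c^2\,\Phi_B(b)^2 .
\end{aligned}
$$
The two ends are equal, so
$$
\mathbb E\bigl[(\Phi_A-c\,\Phi_B)(\sqrt2\,b-|X'|)\bigr]=0 .
$$
The function $\Phi_A-c\,\Phi_B$ is continuous and nonnegative, and $|X'|$ has a positive density on the orthant. Hence $r=c$ throughout $\prod_j(0,\sqrt2\,b_j)$. Approaching the origin gives
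$$
c=\frac{\varphi_A(0)}{\varphi_B(0)}=\Bigl(\frac{\det B}{\det A}\Bigr)^{1/2}\ge m. \tag{6}
$$

**Case 2: the infimum is not attained.** We use induction on $n$, with the ratio equal to $1$ in dimension $0$.

First we extend $r$ to the compact cube $[0,\infty]^n$. With $s_j=\min(b_j,1)$,
$$
\frac{\Phi_A(b)}{s_1\cdots s_n}=\int_{\{|u_j|\le\max(b_j,1)\ \forall j\}}\varphi_A(s_1u_1,\dots,s_nu_n)\,du .
$$
On the domain of integration, $\sum_j s_j^2u_j^2\ge\sum_j u_j^2-n$. So the integrand is dominated by a fixed Gaussian, and the right side is positive and continuous on the whole cube. The same holds for $B$. Thus $r$ extends continuously, and it takes the value $c$ on a face $b_i=\infty$ or $b_i=0$.

- On the face $b_i=\infty$, $r$ is the ratio for the matrices with row and column $i$ deleted.
- On the face $b_i=0$, $r$ is $(B_{ii}/A_{ii})^{1/2}$ times the ratio for the conditional covariances $\tilde A,\tilde B$ given coordinate $i$. Here $A_{ii},B_{ii}$ are scalar diagonal entries. For $i\notin J$, the Schur complement formula gives $A_{ii}\det\tilde A_J=\det A_{J\cup\{i\}}$, and likewise for $B$.

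In both cases the induction hypothesis and continuity give $r\ge m$ on the closed face. Hence $c\ge m$.

Finally, if $r(b)=m$ for some $b\in(0,\infty)^n$, then we are in Case 1, and (6) gives $m=(\det B/\det A)^{1/2}$. ∎

*Second proof of Theorem 1 for integer $2\alpha$.* Take $A=R$ and $B=R(0)$. By Fischer's inequality (the Lemma), $m=1<(\det B/\det A)^{1/2}$. So $\Phi_R>\Phi_{R(0)}$ on $(0,\infty)^n$, which is the case $\alpha=\frac12$.

In general, $\Gamma_n(\alpha,R)$ is the law of $\frac12\sum_{l\le2\alpha}\xi_l^2$ with independent $\xi_l\sim N(0,R)$. Change the covariance of the $\xi_l$ to $R(0)$ one at a time, conditioning on the sum $V$ of the other terms. By the case $\alpha=\frac12$, each change lowers the probability that the total is at most $x$. The decrease is strict because $\mathbb P(V_j<x_j\text{ for all }j)>0$. ∎

This second argument does not cover non-integer $2\alpha$. The proof in Section 2 treats all cases at once.
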